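\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{A sharp Bonami lemma for functions on spaces of linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ and $W$ be vector spaces over $\F$, and let $f$ be a function on $\LL(V,W)$ whose $d$-restrictions all have squared 2-norm at most $\delta$. We show that for every positive integer $t$,
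\[
\|f^{=d}\|_{2t}^{2t}\le \big(Cq^{td^2-d}\delta\big)^{t-1}\|f^{=d}\|_2^2,
\]
and likewise for $f^{\le d}$, where $C$ is an absolute constant. The displayed inequality is best possible for all $q$, $d$ and $t$, apart from the value of $C$. In particular, the factor $q^{115d^2}$ in the Bonami lemma of Ellis, Kindler and Lifshitz can be replaced by $O(q^{2d^2-d})$, and the coefficient $2$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Bonami's lemma \cite{bonami} states that a function $f:\{0,1\}^n\to\mathbb{R}$ of degree at most $d$ satisfies $\|f\|_4^4\le 9^d\|f\|_2^4$. It is a basic tool in the analysis of Boolean functions, largely because its constant is independent of $n$. On many other spaces no such inequality can hold, since a low-degree function may be concentrated on the few inputs that take a prescribed value at one coordinate. Keevash, Lifshitz, Long and Minzer \cite{kllm} showed that on product spaces the inequality can be recovered for \emph{global} functions, namely those whose 2-norm remains small whenever a few coordinates are fixed. Sharp forms of their result were later found by Keller, Lifshitz and Marcus \cite{klm}.

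This paper concerns the space $\LL(V,W)$ of linear maps between two finite-dimensional vector spaces over $\F$. Global functions on this space arose in work on the 2-2 Games conjecture. The last step in the proof of that conjecture (with imperfect completeness) was the theorem of Khot, Minzer and Safra \cite{kms} on expansion in the Grassmann graph, and Barak, Kothari and Steurer \cite{bks} showed that one may work instead with the \emph{shortcode graph}, in which two elements of $\LL(V,W)$ are adjacent when their difference has rank one. Ellis, Kindler and Lifshitz \cite{ekl} then derived the required expansion from an analogue of Bonami's lemma for $\LL(V,W)$. Our aim is to find the sharp form of their inequality.

We first recall their definitions. Fix a nontrivial additive character $\psi$ of $\F$. The functions $u_X(A)=\psi(\Tr(XA))$, for $X\in\LL(W,V)$, form an orthonormal basis of $L^2(\LL(V,W))$ under the uniform probability measure. Writing $\hat f(X)=\langle f,u_X\rangle$, we set
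\[
f^{=d}=\sum_{\rank X=d}\hat f(X)u_X,\qquad f^{\le d}=\sum_{i\le d}f^{=i},
\]
and we say that $f$ has \emph{pure degree $d$} if $f=f^{=d}$. For $V_1\le V$ and $W_1\le W$, identify $\LL(V/V_1,W_1)$ with the space of maps that vanish on $V_1$ and have image in $W_1$. For $T\in\LL(V,W)$, the \emph{restriction} $f_{(V_1,W_1)\to T}$ is the function $A\mapsto f(A+T)$ on this space. Its \emph{order} is $\dim V_1+\codim W_1$, and it is a \emph{$d$-restriction} if its order is at most $d$. The function $f$ is \emph{$(d,\delta)$-restriction global} if every $d$-restriction of $f$ has squared 2-norm at most $\delta$.

\begin{thm}[Ellis, Kindler and Lifshitz \cite{ekl}]\label{thm:ekl}
If $f:\LL(V,W)\to\C$ is $(d,\delta)$-restriction global, then $\|f^{\le d}\|_4^4\le q^{115d^2}\delta\|f^{\le d}\|_2^2$.
\end{thm}

It is remarked in \cite{ekl} that the coefficient of $d^2$ cannot be less than $1$. Evra, Kindler and Lifshitz \cite{evra} extended the theorem to higher norms. They proved that if $f$ has degree $d$ and is $(d,\delta)$-restriction global, and $t$ is a power of two, then
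\begin{equation}\label{eq:evra}
\|f\|_{2t}^{2t}\le q^{800t^2d^2}\delta^{t-1}\|f\|_2^2.
\end{equation}
Their results have been applied to growth in special linear groups \cite{evra}, to PCPs \cite{mz}, to forbidden intersection problems \cite{kls}, and to low-degree Boolean functions on Grassmann graphs \cite{fi}. As far as we know, these two bounds are the best available. Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $f:\LL(V,W)\to\C$ be $(d,\delta)$-restriction global, and let $g$ be either $f^{=d}$ or $f^{\le d}$. Then for every integer $t\ge1$,
\[
\|g\|_{2t}^{2t}\le\big(Cq^{td^2-d}\delta\big)^{t-1}\|g\|_2^2 .
\]
In particular, $\|f^{\le d}\|_4^4\le Cq^{2d^2-d}\delta\|f^{\le d}\|_2^2$.
\end{thm}

A single example gives a lower bound for all values of the parameters.

\begin{thm}\label{thm:lower}
Let $d\ge1$, $t\ge2$ and $n\ge td$ be integers, and let $f$ be the indicator function of the invertible maps in $\LL(\F^n,\F^n)$. Then $f$ is $(d,1)$-restriction global, and with $c=10^{-5}$ we have
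\[
\|f^{=d}\|_{2t}^{2t}\ge\big(cq^{td^2-d}\big)^{t-1}\|f^{=d}\|_2^2>0,\qquad
\|f^{\le d}\|_{2t}^{2t}\ge q^{-d}\big(cq^{td^2-d}\big)^{t-1}\|f^{\le d}\|_2^2 .
\]
\end{thm}

Thus, for $f^{=d}$, nothing in Theorem \ref{thm:main} can be improved except the value of $C$. For $f^{\le d}$ there remains a gap of $q^d$, which does not affect the leading term of the exponent: the best factor in Theorem \ref{thm:ekl} lies between $cq^{2d^2-2d}$ and $Cq^{2d^2-d}$. So the correct coefficient of $d^2$ there is $2$. For non-integer $t$, we obtain Theorem \ref{thm:main} with an extra factor of at most $q^{d^2/4}$ (Corollary \ref{cor:real}). We do not know whether this factor can be removed.

Our inequality has the usual consequences for Boolean functions.

\begin{thm}[Level-$d$ inequality]\label{thm:level}
There is an absolute constant $C$ such that if $f:\LL(V,W)\to\{0,1\}$ is $(d,\epsilon)$-restriction global, then for every integer $t\ge1$,
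\[
\|f^{=d}\|_2^2\le\big(Cq^{td^2-d}\epsilon\big)^{1-1/t}\,\E[f].
\]
\end{thm}

\begin{thm}[Small-set expansion in the shortcode graph]\label{thm:sse}
There is an absolute constant $c>0$ such that if $r\ge1$ is an integer, $\emptyset\neq\mathcal{F}\subseteq\LL(V,W)$, and $1_{\mathcal F}$ is $(r,cq^{-2r^2+r})$-restriction global, then
\[
\Pr_{A\sim\mathcal F,\ \rank B=1}[A+B\in\mathcal F]<q^{-r}.
\]
\end{thm}

For comparison, the level-$d$ bound in \cite{evra} is $q^{920td^2}\epsilon^{1-1/t}\E[f]$, for $t$ a power of two, and the expansion theorem in \cite{ekl} assumes $(r+1,q^{-C_0r^2})$-restriction globalness for a large constant $C_0$. We do not claim that the exponents in these two applications are optimal.

The proof of Theorem \ref{thm:ekl} is an induction on the degree, with a loss of $q^{O(d)}$ at each step. We compute moments directly instead. We write $f^{=d}(A)$ as the sum of a kernel over $d$-tuples of points in the graph of $A$, and sort the terms of the $2t$-th moment by their linear dependencies. This starting point is close to that of \cite{kms}, where the fourth moment is treated. The main new ingredients are a sharp bound on the slices of the kernel, which are normalised versions of the derivatives of \cite{ekl}, and an averaging argument over an abelian group of unipotent matrices, which produces the linear term in the exponent. We begin with the example, since it explains the form of the answer.

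\section{Warm up: the invertible matrices}

Throughout the paper, we write
\[
\gamma_n=|\GL_n(\F)|,\qquad \pi_n=\prod_{i=1}^n(1-q^{-i}),\qquad \mu_j=(-1)^jq^{\binom j2}.
\]
Standard facts about these numbers and about Gaussian binomial coefficients are listed in Lemma \ref{lem:count}, and we use them freely.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Globalness is clear, as $|f|\le1$. By M\"obius inversion,
\[
f(A)=\sum_{U\le\F^n}\mu_{\dim U}1_{\{A|_U=0\}},\qquad\text{and}\qquad 1_{\{A|_U=0\}}=q^{-n\dim U}\sum_{\Image X\subseteq U}u_X(A).
\]
Hence, if $X$ has rank $j$, the $q$-binomial theorem gives
\[
\hat f(X)=\sum_i\qb{n-j}{i}\mu_{i+j}q^{-n(i+j)}=\mu_jq^{-nj}\pi_{n-j}.
\]
There are $\qb kjq^{nj}\pi_n/\pi_{n-j}$ maps of rank $j$ with image inside a given $k$-dimensional subspace $U$. It follows that
\begin{equation}\label{eq:example}
\|f^{=d}\|_2^2=q^{d^2-d-nd}\qb nd\pi_n\pi_{n-d}\le4q^{-d},\qquad
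\E\big[f^{=j}\,\big|\,A|_U=0\big]=\pi_n\mu_j\qb kj .
\end{equation}
Take $k=td\ge d+1$, and let $g$ be $f^{=d}$ or $f^{\le d}$. In both cases, using Lemma \ref{lem:count}(3) in the second, the conditional expectation of $g$ given $A|_U=0$ is independent of $U$ and has modulus at least $\frac14q^{kd-d^2/2-d/2}$.

Let $h(A)$ be the number of $k$-dimensional subspaces of $\ker A$. Then $\E[h]=\qb nkq^{-nk}\ge q^{-k^2}$. Counting subspaces according to the codimension $j$ of their intersection with $U$ in $U$, we also have
\[
\frac{\E[h^2]}{\E[h]}=\E\big[h\,\big|\,A|_U=0\big]=\sum_jq^{j^2}\qb kj\qb{n-k}jq^{-nj}\le16\sum_{j\ge0}q^{-j^2}\le26 .
\]
By H\"older's inequality,
\[
\tfrac14q^{kd-d^2/2-d/2}\,\E[h]\le|\E[gh]|\le\|g\|_{2t}\|h\|_1^{1-1/t}\|h\|_2^{1/t}\le26^{1/(2t)}\|g\|_{2t}\E[h]^{1-1/(2t)} .
\]
Therefore $\|g\|_{2t}^{2t}\ge\frac1{26}16^{-t}q^{t(t-1)d^2-td}$. Both assertions now follow, from \eqref{eq:example} and from $\|f^{\le d}\|_2\le1$ respectively.
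\end{proof}

\section{Fourier analysis of kernels}

\subsection{Notation}

Let $H=V\oplus W$. Give each point of $H$ mass $1/|W|$, and each point of $H^*$ mass $1/|V|$. All integrals, inner products and norms on powers of $H$ and $H^*$ are taken with respect to the resulting product measures, and $\|\cdot\|$ denotes the $L^2$-norm on these spaces.

We regard $x\in H^n$ as a row vector, so that $xM\in H^l$ for $M\in\F^{n\times l}$. For $R\le\F^n$, we view $H\otimes R$ as a subspace of $H^n$. The pairing $\sum_i\xi_i(x_i)$ of $x\in H^n$ and $\xi\in(H^*)^n$ is written $\xi\cdot x$ or $x\cdot\xi$. With our normalisation, the Fourier transform
\[
\hat\Theta(\xi)=\int\Theta(x)\psi(-\xi\cdot x)\,dx
\]
is unitary. We shall use two further families of unitary operators on $L^2(H^n)$:
\[
(M\Theta)(x)=\Theta(xM),\qquad(\tau_{z,\zeta}\Theta)(x)=\psi(\zeta\cdot x)\Theta(x+z),
\]
where $M\in\GL_n=\GL_n(\F)$, $z\in H^n$ and $\zeta\in(H^*)^n$. The product $\tau_{z,\zeta}\tau_{z',\zeta'}$ is a unimodular multiple of $\tau_{z+z',\zeta+\zeta'}$, and
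\begin{equation}\label{eq:conj}
M^{-1}\tau_{z,\zeta}M=\tau_{zM,\zeta M^{-\top}} .
\end{equation}
For a subgroup $K\le\GL_n$, we write $\Pi_K\Theta=\E_{M\in K}M\Theta$, and we abbreviate $\Pi_{\GL_n}$ to $\Pi$. We call $\Theta$ \emph{symmetric} if $\Pi\Theta=\Theta$.

\subsection{The kernel of a function}

Let $\Gamma_A=\{(v,Av):v\in V\}\le H$ be the graph of $A\in\LL(V,W)$. For $\Theta:H^n\to\C$, define
\[
F_\Theta(A)=\sum_{x\in\Gamma_A^n}\Theta(x).
\]
Clearly, $F_{\Theta\otimes\Theta'}=F_\Theta F_{\Theta'}$ and $F_{\Pi\Theta}=F_\Theta$.

For $v\in V^d$ and $\varphi\in(W^*)^d$, let $v\otimes\varphi\in\LL(W,V)$ be the map $w\mapsto\sum_i\varphi_i(w)v_i$. It has rank $d$ exactly when both tuples are linearly independent, and every map of rank $d$ has $\gamma_d$ representations of this form.

\begin{defn}
The \emph{kernel} of a function $g$ of pure degree $d$ is the function $G:H^d\to\C$ given by
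\[
G(v,y)=\gamma_d^{-1/2}\sum_{\varphi\in(W^*)^d}\hat g(v\otimes\varphi)\psi(\varphi\cdot y)\qquad(v\in V^d,\ y\in W^d).
\]
\end{defn}

\begin{lem}\label{lem:kernel}
The kernel $G$ is symmetric, $g=\gamma_d^{-1/2}F_G$, and $\|G\|=\|g\|_2$. Moreover, for every nonzero $\lambda\in\F^d$,
\begin{equation}\label{eq:pure}
G(x)=0\ \text{ if }x\lambda^\top=0,\qquad\text{and}\qquad\int_HG(x+z\lambda)\,dz=0\ \text{ for all }x.
\end{equation}
\end{lem}
\begin{proof}
Symmetry follows from $vM\otimes\varphi=v\otimes\varphi M^\top$ and $\varphi\cdot yM=\varphi M^\top\cdot y$. The formula for $g$ follows from $u_{v\otimes\varphi}(A)=\psi(\sum_i\varphi_i(Av_i))$, and the equality of norms from Parseval's identity in $y$. By symmetry, it is enough to check \eqref{eq:pure} for $\lambda=(1,0,\dots,0)$. The first expression then involves only terms with $v_1=0$, and the second only terms with $\varphi_1=0$. All such terms vanish.
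\end{proof}

\subsection{Slices}

For $x\in H^a$ and $\xi\in(H^*)^b$ with $a+b\le d$, the \emph{slice} $G_{x,\xi}:H^{d-a-b}\to\C$ is defined by
\[
G_{x,\xi}(x'')=\int_{H^b}G(x,x',x'')\psi(-\xi\cdot x')\,dx' .
\]
Plancherel's theorem gives $\iint\|G_{x,\xi}\|^2\,dx\,d\xi=\|G\|^2$.

\begin{defn}
A kernel $G$ has \emph{$\Lambda$-small slices} if $\|G_{x,\xi}\|^2\le\Lambda q^{-a-b}$ for all $a,b\ge0$ with $a+b\le d$, all $x\in H^a$ and all $\xi\in(H^*)^b$.
\end{defn}

We record two consequences of this property. The second is a variant of Moyal's identity for the ambiguity function $\chi(z,\zeta)=\langle\tau_{z,\zeta}G,G\rangle$.

\begin{lem}\label{lem:slices}
Let $G$ be a kernel with $\Lambda$-small slices.
\begin{enumerate}
\item If $\lambda\in\F^{d\times r}$ has rank $r$, and $G'$ is a translate of $G$ or of $\hat G$, then every function $h$ satisfies
\[
\int|h(y\lambda)|^2|G'(y)|^2\,dy\le\Lambda q^{-r}\|h\|^2 .
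\]
\item If $\alpha\in\F^{a\times d}$ and $\beta\in\F^{b\times d}$ have full row rank, and $c=\rank(\alpha\beta^\top)$, then
\[
\iint|\chi(z\beta,\zeta\alpha)|^2\,dz\,d\zeta\le\Lambda q^{2c-a-b}\|G\|^2 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
For (1), translating $h$ reduces us to the case $G'\in\{G,\hat G\}$. By symmetry, we may assume that $y\lambda$ consists of the first $r$ coordinates of $y$. The integral of $|G'|^2$ over the other coordinates is then the squared norm of a slice, with $(a,b)=(r,0)$ or $(0,r)$.

For (2), Lemma \ref{lem:normal} and symmetry allow us to split the variables of $G$ as $(x,x',y,o)\in H^{a-c}\times H^{b-c}\times H^c\times H^{d-a-b+c}$, in such a way that $\zeta\alpha=(\zeta_1,0,\zeta_2,0)$ and $z\beta=(0,z_1,z_2,0)$. Plancherel's theorem in $x'$ gives
\[
\chi(z\beta,\zeta\alpha)=\iiint\psi(\zeta_1\cdot x+\xi\cdot z_1+\zeta_2\cdot y)\,\big\langle G_{x,\xi}(y+z_2,\cdot),G_{x,\xi}(y,\cdot)\big\rangle\,dx\,d\xi\,dy .
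\]
Apply Plancherel's theorem in $(\zeta_1,z_1,\zeta_2)$, and then Cauchy--Schwarz to the inner product. The integral in (2) is seen to be at most $\iint\|G_{x,\xi}\|^4\,dx\,d\xi\le\Lambda q^{-(a-c)-(b-c)}\|G\|^2$.
\end{proof}

\subsection{Contractions}

An \emph{$(a,b)$-pair} in $\F^n$ is a pair $S=(P,Q)$ of subspaces, of dimensions $a$ and $b$, that are orthogonal under the dot product. Equivalently, it is a flag $Q\le P^\perp\le\F^n$. We write $\alpha$ and $\beta$ for matrices whose rows are bases of $P$ and $Q$. The group $\GL_n$ acts transitively on the $(a,b)$-pairs, by $SM=(PM^{-\top},QM)$.

\begin{defn}
The \emph{contraction} of $\Theta:H^n\to\C$ by $S$ is
\[
(S\Theta)(x)=\int_{H^b}\Theta(x+z\beta)\,dz\qquad(x\alpha^\top=0),
\]
regarded as a function on $H\otimes(P^\perp/Q)\cong H^{n-a-b}$.
\end{defn}

Since $\int\psi(\zeta\alpha\cdot x)\,d\zeta=|W|^a1_{\{x\alpha^\top=0\}}$, we have
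\begin{equation}\label{eq:contraction}
\|S\Theta\|^2=\iint\langle\tau_{z\beta,\zeta\alpha}\Theta,\Theta\rangle\,dz\,d\zeta .
\end{equation}
Together with \eqref{eq:conj}, this shows that $\|S(M\Theta)\|=\|(SM)\Theta\|$. In particular, if $\Theta$ is symmetric, then $\|S\Theta\|$ depends only on $a$ and $b$. The next lemma lets us estimate this quantity by averaging over subgroups of our choice.

\begin{lem}\label{lem:average}
Partition the $(a,b)$-pairs into classes, and choose for each class a subgroup of $\GL_n$ that maps it to itself. Let $K(S)$ be the subgroup chosen for the class of $S$. Then for any $(a,b)$-pair $S_0$ and any $\Theta$,
\[
\|S_0\Pi\Theta\|\le\E_S\|S\,\Pi_{K(S)}\Theta\|,
\]
where $S$ is a uniformly random $(a,b)$-pair.
\end{lem}
\begin{proof}
The set of $M$ for which $S_0M$ lies in a given class is invariant under right multiplication by the subgroup of that class. Hence $\Pi\Theta=\E_M[M\,\Pi_{K(S_0M)}\Theta]$. Now apply $S_0$ and use the triangle inequality.
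\end{proof}

\section{The inequality for kernels with small slices: statement, and outline of the proof}

The analytic part of Theorem \ref{thm:main} is contained in the following statement.

\begin{thm}\label{thm:kernel}
Let $g:\LL(V,W)\to\C$ have pure degree $d$, and suppose that its kernel $G$ has $\Lambda$-small slices. Then for every integer $t\ge1$,
\[
\|g\|_{2t}^{2t}\le5\cdot10^5\big(64\Lambda q^{td^2-d}\big)^{t-1}\|g\|_2^2 .
\]
\end{thm}

We fix such a $g$ and $G$ for the next two sections. The case $d=0$ is trivial, so we assume that $d\ge1$. Put
\[
\Psi_t=\Pi(G^{\otimes t}),\qquad N_t(a,b)=\|S\Psi_t\|\quad\text{for any $(a,b)$-pair $S$ in $\F^{td}$}.
\]
Then $g^t=\gamma_d^{-t/2}F_{\Psi_t}$. We will bound $\E|F_{\Psi_t}|^2$ by a sum with one term for each subspace of $\F^{2td}$, each term being an inner product of two contractions of $\Psi_t$. There are about $q^{t^2d^2}$ subspaces, and $\gamma_d^t$ is about $q^{td^2}$. This accounts for the quadratic term $t(t-1)d^2$ in the exponent. To obtain that term alone, it is enough to know that $N_t(a,b)^2\le\Lambda^{t-1}\|G\|^2$, which follows by removing the factors of $G^{\otimes t}$ one at a time (Lemma \ref{lem:remove}).

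For the linear term we must gain a further $q^{-d}$, a total of $t-1$ times. We arrange the $t$ copies of $G$ in a path and take the Fourier transform of every second copy. Adding the variables of one copy to those of a neighbour then becomes multiplication by a bilinear phase, and Plancherel's theorem yields a gain of about $q^{-d}$ for each edge of the path (Lemma \ref{lem:chain}). This works when the contraction is nondegenerate at both ends of the path. The other contractions are rare, and we handle them by induction on $t$.

\section{The chain lemma}

\subsection{Removing one factor}

The normal form in the following proof is known in quantum information theory as the decomposition of a tripartite CSS state into EPR pairs and GHZ states; see \cite{bfg,lin}.

\begin{lem}\label{lem:remove}
Let $S=(P,Q)$ be a pair in $\F^d\oplus\F^m$. Let $S'=(P',Q')$, where $P'=\{v:(0,v)\in P\}$ and $Q'=\{v:(0,v)\in Q\}$. Then every $\Phi:H^m\to\C$ satisfies
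\[
\|S(G\otimes\Phi)\|^2\le\Lambda\|S'\Phi\|^2 .
\]
Moreover, $S(G\otimes\Phi)=0$ if $P$ or $Q$ contains a nonzero vector of $\F^d\oplus0$.
\end{lem}
\begin{proof}
The last assertion is immediate from \eqref{eq:pure}. For the first, note that
\[
0\oplus Q'\le Q\le P^\perp\le\F^d\oplus P'^\perp .
\]
Thus $S(G\otimes\Phi)$ is the contraction of $G\otimes S'\Phi$ by the flag $Q/(0\oplus Q')\le P^\perp/(0\oplus Q')$ in $\F^d\oplus(P'^\perp/Q')$. Replacing $S$ by this flag and $\Phi$ by $S'\Phi$, we may assume that $P'=Q'=0$. By the last assertion, we may also assume that $P$ and $Q$ meet $\F^d\oplus0$ trivially.

Write $\alpha=(\alpha_1\,|\,\alpha_2)$ and $\beta=(\beta_1\,|\,\beta_2)$. All four blocks now have full row rank, and $\alpha_1\beta_1^\top=\alpha_2(-\beta_2)^\top$. Let $c$ be the rank of this matrix. Apply Lemma \ref{lem:normal} to $(\alpha_1,\beta_1)$ and to $(\alpha_2,-\beta_2)$, using the same row operations. The resulting changes of coordinates preserve $G$ and $\|\Phi\|$, and the contraction becomes
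\[
(x,x',o,o')\mapsto\iint G(x,x'-z,y,o)\,\Phi(-x,z,-y,o')\,dz\,dy,
\]
with $x\in H^{a-c}$, $x',z\in H^{b-c}$ and $y\in H^c$. Its Fourier transform in $x'$ is $\int G_{x,\xi}(y,o)\Phi_{-x,\xi}(-y,o')\,dy$, where the slices of $\Phi$ are defined as for $G$. By Cauchy--Schwarz in $y$, its squared norm is at most
\[
\iint\|G_{x,\xi}\|^2\|\Phi_{-x,\xi}\|^2\,dx\,d\xi\le\Lambda\|\Phi\|^2 .\qedhere
\]
\end{proof}

\subsection{A group of unipotent matrices}

Let $t\ge2$, and write $x\in H^{td}$ as $(x^1,\dots,x^t)$, with \emph{blocks} $x^i\in H^d$. Given $m=(m_1,\dots,m_{t-1})$ with $m_i\in\F^{d\times d}$, define $U_m\in\GL_{td}$ as follows. The map $x\mapsto xU_m$ leaves the odd-numbered blocks unchanged, and replaces each even-numbered block $x^i$ by
\[
x^i+x^{i-1}m_{i-1}+x^{i+1}m_i^\top .
\]
(Terms with an index out of range are omitted.) Note that $U_mU_{m'}=U_{m+m'}$.

For matrices $\alpha=(\alpha_1|\cdots|\alpha_t)\in\F^{a\times td}$ and $\beta=(\beta_1|\cdots|\beta_t)\in\F^{b\times td}$, passing to $(\alpha U_m^{-\top},\beta U_m)$ makes only the following changes:
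\begin{equation}\label{eq:action}
\begin{aligned}
\alpha_i&\mapsto\alpha_i-\alpha_{i-1}m_{i-1}-\alpha_{i+1}m_i^\top&&(i\text{ odd}),\\
\beta_i&\mapsto\beta_i+\beta_{i-1}m_{i-1}+\beta_{i+1}m_i^\top&&(i\text{ even}).
\end{aligned}
\end{equation}
For odd $i$, let $\Sigma_i$ and $\Sigma_i'$ be the row spaces of $\beta_i$ and $\alpha_i$ respectively. For even $i$, let them be the row spaces of $\alpha_i$ and $\beta_i$ respectively. Put $c_i=\rank(\alpha_i\beta_i^\top)$.

\begin{lem}[Chain lemma]\label{lem:chain}
Suppose that $\alpha_1,\beta_1,\alpha_t,\beta_t$ have full row rank. Let $r_i=\rank m_i$, let $E_1$ be the column space of $m_1$, and let $E_t$ be the row space of $m_{t-1}$. Suppose that $E_i\perp\Sigma_i$ and $E_i\cap\Sigma_i'=0$ for $i\in\{1,t\}$. Then
\[
\iint\big|\langle\tau_{z\beta,\zeta\alpha}U_mG^{\otimes t},G^{\otimes t}\rangle\big|\,dz\,d\zeta\le\Lambda^{t-1}q^{c_1+c_t-a-b}\,q^{-(r_1+\dots+r_{t-1})}\|G\|^2 .
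\]
\end{lem}
\begin{proof}
Fix $z$ and $\zeta$, and denote the inner product by $I(z,\zeta)$. Factorise $m_i=\lambda_i\lambda_i'^\top$, where $\lambda_i,\lambda_i'\in\F^{d\times r_i}$ have rank $r_i$. Take the Fourier transform in all the even-numbered blocks, and call the resulting variables $y^1,\dots,y^t$. In these variables, $U_m$ is multiplication by $\prod_i\psi(y^im_i\cdot y^{i+1})$. Therefore
\[
I(z,\zeta)=\int\prod_{i=1}^t\rho_i(y^i)\prod_{i=1}^{t-1}\psi(y^i\lambda_i\cdot y^{i+1}\lambda_i')\,dy,
\]
where, writing $G_i=\tau_{z\beta_i,\zeta\alpha_i}^{-1}G$, we have $\rho_i=G\,\overline{G_i}$ for odd $i$ and $\rho_i=\hat G\,\overline{\widehat{G_i}}$ for even $i$. Thus $|\rho_i|$ is a product of two translates of $|G|$, or of two translates of $|\hat G|$.

We integrate out the blocks in order. Define
\begin{align*}
h_1(\eta)&=\int\rho_1(y)\psi(y\lambda_1\cdot\eta)\,dy,\\
h_i(\eta)&=\int h_{i-1}(y\lambda'_{i-1})\rho_i(y)\psi(y\lambda_i\cdot\eta)\,dy\qquad(1<i<t),\\
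h_t(\eta)&=\int\rho_t(y)\psi(\eta\cdot y\lambda'_{t-1})\,dy .
\end{align*}
Then $I(z,\zeta)=\int h_{t-1}(y\lambda'_{t-1})\rho_t(y)\,dy$. By Plancherel's theorem, $\|h_t\|$ is the norm of the marginal of $\rho_t$ on the variable $y\lambda'_{t-1}$, so $|I(z,\zeta)|\le\|h_{t-1}\|\|h_t\|$. Similarly, for $1<i<t$,
\[
\|h_i\|=\sup_{\|\phi\|=1}\left|\int h_{i-1}(y\lambda'_{i-1})\rho_i(y)\phi(y\lambda_i)\,dy\right|\le\Lambda q^{-(r_{i-1}+r_i)/2}\|h_{i-1}\|,
\]
where the inequality is Cauchy--Schwarz followed by two applications of Lemma \ref{lem:slices}(1). Consequently,
\begin{equation}\label{eq:middle}
|I(z,\zeta)|\le\|h_1\|\|h_t\|\prod_{1<i<t}\Lambda q^{-(r_{i-1}+r_i)/2}.
\end{equation}

We now let $z$ and $\zeta$ vary. We have $|h_1(\eta)|=|\chi(z\beta_1,\zeta\alpha_1+\eta\lambda_1^\top)|$. By the hypothesis on $E_1$, appending the rows of $\lambda_1^\top$ to $\alpha_1$ gives a matrix of full row rank $a+r_1$, whose product with $\beta_1^\top$ still has rank $c_1$. So Lemma \ref{lem:slices}(2) yields
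\[
\iint\|h_1\|^2\,dz\,d\zeta\le\Lambda q^{2c_1-a-b-r_1}\|G\|^2 .
\]
Likewise, $|h_t(\eta)|$ equals $|\chi(z\beta_t,\zeta\alpha_t+\eta\lambda_{t-1}'^\top)|$ if $t$ is odd, and $|\chi(z\beta_t+\eta\lambda_{t-1}'^\top,\zeta\alpha_t)|$ if $t$ is even. In either case the hypothesis on $E_t$ gives
\[
\iint\|h_t\|^2\,dz\,d\zeta\le\Lambda q^{2c_t-a-b-r_{t-1}}\|G\|^2 .
\]
Integrating \eqref{eq:middle} and applying Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{Bounding the generic contractions}

Call a pair $S$ in $\F^{td}$ \emph{generic} if $\alpha_1,\beta_1,\alpha_t,\beta_t$ all have full row rank. Let
\[
K_0=\{U_m:m_1=m_{t-1}=0\},\qquad\Theta_t=\Pi_{K_0}G^{\otimes t}.
\]
The group $K_0$ acts only on the blocks $2,\dots,t-1$, and $\Pi\Theta_t=\Psi_t$.

\begin{lem}\label{lem:generic}
For every generic $(a,b)$-pair $S$, there is a subgroup $K\le\GL_{td}$ fixing $S$ such that
\[
\|S\,\Pi_K\Theta_t\|^2\le(2\Lambda q^{-d})^{t-1}q^{a+b}\|G\|^2 .
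\]
\end{lem}
\begin{proof}
For $i\in\{1,t\}$, let $D_i$ be a complement of $\Sigma_i'\cap\Sigma_i^\perp$ in $\Sigma_i^\perp$. Then $D_i\perp\Sigma_i$, $D_i\cap\Sigma_i'=0$, and
\[
k_i:=\dim D_i=d-a-b+c_i\le d-\max(a,b).
\]
If $t\ge3$, choose subspaces $D_1'\le\Sigma_2^\perp$ and $D_t'\le\Sigma_{t-1}^\perp$ of dimensions $k_1$ and $k_t$. If $t=2$, then $\alpha\beta^\top=0$ implies $c_1=c_2$, and we take $D_1'=D_2$ and $D_2'=D_1$.

Let $\mathcal M$ be the linear space of all $m$ such that $m_1$ has its columns in $D_1$ and its rows in $D_1'$, and $m_{t-1}$ has its columns in $D_t'$ and its rows in $D_t$. (For $t=2$ these two conditions coincide.) Let $K$ consist of the $U_m$ with $m\in\mathcal M$ and $m_i=0$ for $1<i<t-1$. By \eqref{eq:action}, $K$ fixes $\alpha$ and $\beta$. Also, $\Pi_K\Theta_t=\E_{m\in\mathcal M}U_mG^{\otimes t}$. Hence \eqref{eq:contraction} and \eqref{eq:conj} give
\[
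\|S\,\Pi_K\Theta_t\|^2=\E_{m,m'\in\mathcal M}\iint\langle\tau_{z\beta',\zeta\alpha'}U_{m-m'}G^{\otimes t},G^{\otimes t}\rangle\,dz\,d\zeta,
\]
where $\alpha'=\alpha U_{m'}^{-\top}$ and $\beta'=\beta U_{m'}$. Since $U_{m'}\in KK_0$, the first and last blocks of $\alpha'$ and $\beta'$ are those of $\alpha$ and $\beta$. So Lemma \ref{lem:chain} applies to each term, and
\[
\|S\,\Pi_K\Theta_t\|^2\le\Lambda^{t-1}q^{c_1+c_t-a-b}\|G\|^2\prod_{i=1}^{t-1}\E_{m\in\mathcal M}\big[q^{-\rank m_i}\big].
\]
For a uniformly random $k\times k$ matrix $\mathbf m$ and an independent uniformly random $\mathbf v\in\F^k$, we have $\E[q^{-\rank\mathbf m}]=\Pr[\mathbf{v}\mathbf{m}=0]\le2q^{-k}$. If $t\ge3$, the product above is therefore at most $2^{t-1}q^{-(t-3)d-k_1-k_t}$, which gives exactly the stated bound. If $t=2$, it is at most $2q^{-k_1}$, which gives the bound $2\Lambda q^{c_1-d}\|G\|^2$. This suffices, as $c_1\le a+b$.
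\end{proof}

\section{Proof of the inequality for kernels with small slices}

\subsection{Bounding all contractions}

Set $\kappa(0)=0$, and $\kappa(a)=a-\frac12$ for $a\ge1$. The function $\kappa$ is increasing, and $\kappa(a)\ge a/2$.

\begin{prop}\label{prop:contractions}
For all $t\ge1$ and $a+b\le td$,
\[
N_t(a,b)\le(16\Lambda q^{-d})^{(t-1)/2}q^{\kappa(a)+\kappa(b)}\|G\| .
\]
\end{prop}
\begin{proof}
We use induction on $t$. For $t=1$, we have $N_1(0,0)=\|G\|$, and all other $N_1(a,b)$ vanish by \eqref{eq:pure}.

Let $t\ge2$. We apply Lemma \ref{lem:average} to $\Theta_t$. Each generic pair forms a class by itself, with the subgroup provided by Lemma \ref{lem:generic}. The non-generic pairs form one further class, with the subgroup $\GL_{(t-2)d}$ acting on the blocks $2,\dots,t-1$. The generic pairs contribute at most
\[
(2\Lambda q^{-d})^{(t-1)/2}q^{(a+b)/2}\|G\|,
\]
which is less than half of the required bound. If $t=2$ and $S=(P,Q)$ is not generic, then $P$ or $Q$ contains a nonzero vector supported on a single block, so $S(G\otimes G)=0$ and we are done.

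Suppose that $t\ge3$. The average of $\Theta_t$ over $\GL_{(t-2)d}$ is $G\otimes\Psi_{t-2}\otimes G$. Let $a'$ and $b'$ be the dimensions of the subspaces of $P$ and $Q$ consisting of the vectors that vanish on both end blocks. Two applications of Lemma \ref{lem:remove} and the induction hypothesis give
\begin{equation}\label{eq:nongeneric}
\|S(G\otimes\Psi_{t-2}\otimes G)\|\le\Lambda N_{t-2}(a',b')\le\Lambda(16\Lambda q^{-d})^{(t-3)/2}q^{\kappa(a')+\kappa(b')}\|G\| .
\end{equation}
We claim that
\begin{equation}\label{eq:rare}
\E_S\big[1_{\{S\text{ not generic}\}}\,q^{\kappa(a')+\kappa(b')}\big]\le8q^{-d}q^{\kappa(a)+\kappa(b)} .
\end{equation}
Consider the event that $\alpha_1$ does not have full row rank, which requires $a\ge1$. Let $e\ge a'$ be the dimension of the space of vectors in $P$ that vanish on the first block, so that the event is $e\ge1$. As $P$ is a uniformly random $a$-dimensional subspace,
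\[
\E\big[1_{\{e\ge1\}}q^{\kappa(e)}\big]\le2q^{-1/2}\,\E[q^e-1]=2q^{-1/2}(q^a-1)\frac{q^{(t-1)d}-1}{q^{td}-1}\le2q^{\kappa(a)-d}.
\]
Since $b'\le b$, this event contributes at most a quarter of the right-hand side of \eqref{eq:rare}. The same is true of $\beta_1$, $\alpha_t$ and $\beta_t$, proving the claim. By \eqref{eq:nongeneric} and \eqref{eq:rare}, the non-generic pairs contribute at most half of the required bound.
\end{proof}

\subsection{Moments as sums over subspaces}

The next lemma rests on a finite-field analogue of Rogers' mean value formula for lattices \cite{rogers}. A formula of the same kind for random stabilizer states is due to Gross, Nezami and Walter \cite{gnw}.

\begin{lem}\label{lem:moment}
Let $\Psi:H^n\to\C$ be symmetric, and let $N(a,b)$ be the norm of its contraction by an $(a,b)$-pair. Then
\[
\E_A|F_\Psi(A)|^2\le2^{10}q^{n^2}\Big(\sum_{a+b\le n}q^{-(a^2+b^2)/2}N(a,b)\Big)^2 .
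\]
\end{lem}
\begin{proof}
Let $\mathbf B:H\oplus\F^k\to W\oplus\F^k$ be a uniformly random linear map, where $k$ will tend to infinity. Define
\[
\nu(x)=\#\{y\in\F^k:\mathbf B(x,y)=0\}\quad(x\in H),\qquad Z=\sum_{x\in H^n}\Psi(x)\prod_{i=1}^n\nu(x_i).
\]
With probability at least $1/4$, the restriction of $\mathbf B$ to $W\oplus\F^k$ is invertible. Conditioned on this event, $\ker\mathbf B$ is the graph of a uniformly random map $V\to W\oplus\F^k$, so $\nu$ is the indicator function of $\Gamma_A$ for a uniformly random $A$. Hence $\E|F_\Psi|^2\le4\E|Z|^2$.

Choose a basis of $H$, and view $x\in H^{2n}$ as a matrix with $2n$ columns. Then
\[
\E\prod_{i=1}^{2n}\nu(x_i)=\sum_{y\in\F^{k\times2n}}(|W|q^k)^{-\dim R(x,y)},
\]
where $R(x,y)\le\F^{2n}$ is spanned by the rows of $x$ and $y$. For a given $R$, the number of $y$ with $R(x,y)=R$ is $(1-o(1))q^{k\dim R}$ if $x\in H\otimes R$, and zero otherwise. Letting $k\to\infty$, we obtain
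\begin{equation}\label{eq:rogers}
\E|F_\Psi|^2\le4\sum_{R\le\F^n\oplus\F^n}|W|^{-\dim R}\sum_{(x,x')\in H\otimes R}\Psi(x)\overline{\Psi(x')} .
\end{equation}

Given $R$, let $P^\perp$ and $P'^\perp$ be its projections to the two summands, and let $Q$ and $Q'$ be its intersections with them. Then $R$ induces an isomorphism $P^\perp/Q\to P'^\perp/Q'$, and $R$ is determined by this isomorphism together with the pairs $S=(P,Q)$ and $S'=(P',Q')$. Let these pairs have types $(a,b)$ and $(a',b')$, and put $j=n-a-b=n-a'-b'$. As $\dim R=b+b'+j$, the term of $R$ in \eqref{eq:rogers} is the inner product of $S\Psi$ and $S'\Psi$, with their domains identified by the isomorphism. Its modulus is thus at most $N(a,b)N(a',b')$.

There are $\gamma_j\le q^{j^2}$ isomorphisms, and the number of $(a,b)$-pairs is $\qb na\qb{n-a}b\le16q^{ab+(a+b)j}$. Therefore
\[
\E|F_\Psi|^2\le4\sum_j\Big(\sum_{a+b=n-j}16q^{j^2/2+ab+(a+b)j}N(a,b)\Big)^2 .
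\]
The exponent equals $(n^2-a^2-b^2)/2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
We have $\sum_{a\ge0}q^{\kappa(a)-a^2/2}=1+\sum_{i\ge0}q^{-i^2/2}<3.1$. Lemma \ref{lem:moment} and Proposition \ref{prop:contractions} therefore give
\[
\|g\|_{2t}^{2t}=\gamma_d^{-t}\,\E|F_{\Psi_t}|^2\le4^tq^{-td^2}\cdot2^{10}q^{t^2d^2}\cdot3.1^4\,(16\Lambda q^{-d})^{t-1}\|G\|^2 .
\]
Since $\|G\|=\|g\|_2$, this implies the theorem.
\end{proof}

\section{Globalness implies small slices}

We will need slightly less than globalness. Define
\[
\Delta_d(f)=\max\big\{\|h^{=d-i}\|_2^2:\ 0\le i\le d,\ h\text{ is a restriction of $f$ of order }i\big\}.
\]
If $f$ is $(d,\delta)$-restriction global, then $\Delta_i(f)\le\delta$ for all $i\le d$. In this section we prove the following.

\begin{prop}\label{prop:global}
For every $f:\LL(V,W)\to\C$, the kernel of $f^{=d}$ has $2500\Delta_d(f)$-small slices.
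\end{prop}

Let $V_1\le V$ have dimension $a$, let $W_1\le W$ have codimension $b$, and put $c=d-a-b\ge0$. For $X\in\LL(W,V)$, let $\bar X\in\LL(W_1,V/V_1)$ be the induced map. The kernel of $X\mapsto\bar X$ is $\NN=\{X:X(W_1)\subseteq V_1\}$. The character $u_X$ restricts to $u_{\bar X}$ on $\LL(V/V_1,W_1)$, so, as in \cite{ekl},
\begin{equation}\label{eq:restriction}
\widehat{f_{(V_1,W_1)\to T}}(Y)=\sum_{\bar X=Y}\hat f(X)u_X(T).
\end{equation}
We consider the function
\[
D_T=\big((f^{=d})_{(V_1,W_1)\to T}\big)^{=c},
\]
which is the derivative $D_{V_1,W_1,T}[f^{=d}]$ of \cite{ekl}. It is shown there that $\|D_T\|_2^2\le q^{10d^2}\delta$ when $f$ is $(d,\delta)$-restriction global. We need a much more precise estimate.

\subsection{Bounding the derivatives}

We use M\"obius inversion in both $V$ and $W$. The same device is applied to low-degree functions on Grassmann graphs by Filmus and Ihringer \cite{fi}.

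\begin{lem}\label{lem:derivative}
For every $T$, we have $\|D_T\|_2\le25\,q^{\binom a2+\binom b2+(a+b)c/2}\Delta_d(f)^{1/2}$.
\end{lem}
\begin{proof}
Let $Y\in\LL(W_1,V/V_1)$ have rank $c$, and let $I_Y$ be the preimage of $\Image Y$ in $V$. Suppose that $\bar X=Y$. Then $X(\ker Y)\subseteq V_1$, $X^{-1}(I_Y)\supseteq W_1$, and
\[
\rank X\le b+\dim X(W_1)=b+c+\dim X(\ker Y)\le d .
\]
The second inequality is an equality exactly when $X(\ker Y)=V_1$. In that case $X(W_1)=I_Y$, and the first is an equality exactly when $X^{-1}(I_Y)=W_1$. M\"obius inversion therefore gives
\[
1_{\{\rank X=d\}}=\sum_{V_2\le V_1}\sum_{W_2\ge W_1}\mu_i\mu_j\,1_{\{X(\ker Y)\subseteq V_2\}}1_{\{X(W_2)\subseteq I_Y\}},
\]
where $i=\dim(V_1/V_2)$ and $j=\dim(W_2/W_1)$. By \eqref{eq:restriction},
\begin{equation}\label{eq:mobius}
\widehat{D_T}(Y)=\sum_{V_2,W_2}\mu_i\mu_j\,s_{V_2,W_2}(Y),\qquad s_{V_2,W_2}(Y)=\sum_{X\in\mathcal X(Y)}\hat f(X)u_X(T),
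\end{equation}
where $\mathcal X(Y)=\{X:\bar X=Y,\ X(\ker Y)\subseteq V_2,\ X(W_2)\subseteq I_Y\}$.

Fix $V_2$ and $W_2$, and let $\NN'=\{X:X(W_1)\subseteq V_2,\ X(W_2)\subseteq V_1\}\le\NN$. The set $\mathcal X(Y)$ is a union of cosets of $\NN'$. The difference of two of its elements induces linear maps $W_1/\ker Y\to V_1/V_2$ and $W_2/W_1\to I_Y/V_1$, and it lies in $\NN'$ if both of these vanish. Hence there are at most $q^{c(i+j)}$ cosets in the union. For a coset $\mathcal C$ of $\NN'$, write $\sigma(\mathcal C)=\sum_{X\in\mathcal C}\hat f(X)u_X(T)$, and write $\bar{\mathcal C}$ for the common value of $\bar X$ on $\mathcal C$. By Cauchy--Schwarz,
\[
\sum_{\rank Y=c}|s_{V_2,W_2}(Y)|^2\le q^{c(i+j)}\sum_{\rank\bar{\mathcal C}=c}|\sigma(\mathcal C)|^2 .
\]
Let $\mathbf B$ be uniformly distributed on the annihilator of $\NN'$ in $\LL(V,W)$. Distinct cosets of $\NN'$ define distinct characters of this annihilator, so \eqref{eq:restriction} gives
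\[
\sum_{\rank\bar{\mathcal C}=c}|\sigma(\mathcal C)|^2=\E_{\mathbf B}\big\|(f_{(V_1,W_1)\to T+\mathbf B})^{=c}\big\|_2^2\le\Delta_d(f).
\]

Applying the triangle inequality to \eqref{eq:mobius}, and then the $q$-binomial theorem, we obtain
\begin{align*}
\|D_T\|_2&\le\Delta_d(f)^{1/2}\sum_{i,j}\qb ai\qb bjq^{\binom i2+\binom j2+c(i+j)/2}\\
&=\Delta_d(f)^{1/2}\prod_{l=0}^{a-1}(1+q^{l+c/2})\prod_{l=0}^{b-1}(1+q^{l+c/2}).
\end{align*}
The lemma follows, since $\prod_{l\ge0}(1+2^{-l})<5$.
\end{proof}

\subsection{Slices and derivatives}

\begin{proof}[Proof of Proposition \ref{prop:global}]
Let $g=f^{=d}$ have kernel $G$. Let $x=(v,y)\in H^a$ and $\xi=(\eta,\varphi')\in(V^*\oplus W^*)^b$, and put $c=d-a-b$. The definition of $G$ and Parseval's identity give
\[
\|G_{x,\xi}\|^2=\gamma_d^{-1}\sum_{v''\in V^c}\sum_{\varphi''\in(W^*)^c}|J(v'',\varphi'')|^2,
\]
where
\[
J(v'',\varphi'')=\sum_{\varphi\in(W^*)^a}\sum_{v'\in V^b}\hat g(v\otimes\varphi+v'\otimes\varphi'+v''\otimes\varphi'')\,\psi(\varphi\cdot y-\eta\cdot v').
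\]
This vanishes unless both $(v,v'')$ and $(\varphi',\varphi'')$ are linearly independent tuples, so we consider only that case. Let $V_1$ be the span of $v$ and let $W_1=\bigcap_l\ker\varphi'_l$.

The linear map $(\varphi,v')\mapsto v\otimes\varphi+v'\otimes\varphi'$ has image $\NN$. As $\dim\NN=a\dim W+b\dim V-ab$, its kernel has size $q^{ab}$. If the character $\psi(\varphi\cdot y-\eta\cdot v')$ is nontrivial on this kernel, then $J$ is identically zero. Otherwise it descends to a character of $\NN$, which has the form $X\mapsto u_X(T)$ for some $T\in\LL(V,W)$. Then \eqref{eq:restriction} shows that
\[
|J(v'',\varphi'')|=q^{ab}|\widehat{D_T}(Y)|,
\]
where $Y\in\LL(W_1,V/V_1)$ is the map of rank $c$ induced by $v''\otimes\varphi''$. Each such $Y$ arises from $\gamma_cq^{(a+b)c}\le q^{cd}$ choices of $(v'',\varphi'')$. Hence, by Lemma \ref{lem:derivative},
\[
\|G_{x,\xi}\|^2\le4q^{2ab+cd-d^2}\|D_T\|_2^2\le2500\,q^{(a+b)^2+(a+b)c-(a+b)d-a-b}\Delta_d(f).
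\]
Since $a+b+c=d$, the last exponent equals $-a-b$.
\end{proof}

\section{Applications of the inequality}

\subsection{The Bonami lemma}

Theorem \ref{thm:kernel} and Proposition \ref{prop:global} show that for every $f:\LL(V,W)\to\C$ and every integer $t\ge2$,
\begin{equation}\label{eq:strong}
\|f^{=d}\|_{2t}^{2t}\le\big(C_0q^{td^2-d}\Delta_d(f)\big)^{t-1}\|f^{=d}\|_2^2,\qquad C_0=10^{11}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $t=1$ is trivial, so let $t\ge2$. For $g=f^{=d}$, use \eqref{eq:strong}. For $g=f^{\le d}$, we apply \eqref{eq:strong} at each level $i\le d$ and use $\|f^{=i}\|_2\le\|g\|_2$, obtaining
\[
\|g\|_{2t}\le\|g\|_2^{1/t}\sum_{i=0}^d\big(C_0q^{ti^2-i}\delta\big)^{(t-1)/(2t)} .
\]
Each summand is at least $q^{(t-1)^2/(2t)}\ge2^{1/4}$ times the previous one, so the sum is at most $7$ times its last term. As $7^{2t}\le7^{4(t-1)}$, we may take $C=7^4C_0$.
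\end{proof}

\begin{cor}\label{cor:real}
Let $f$ and $g$ be as in Theorem \ref{thm:main}, and let $t\ge1$ be a real number with fractional part $\theta$. Then
\[
\|g\|_{2t}^{2t}\le q^{\theta(1-\theta)d^2}\big(Cq^{td^2-d}\delta\big)^{t-1}\|g\|_2^2 .
\]
\end{cor}
\begin{proof}
Put $s=t-\theta$. H\"older's inequality gives $\|g\|_{2t}^{2t}\le(\|g\|_{2s}^{2s})^{1-\theta}(\|g\|_{2s+2}^{2s+2})^\theta$. Now apply Theorem \ref{thm:main}, noting that $(1-\theta)s(s-1)+\theta s(s+1)=t(t-1)+\theta(1-\theta)$.
\end{proof}

\subsection{The level-$d$ inequality}

As in \cite{evra}, we improve on a single use of H\"older's inequality by applying it to the restrictions of $f$ as well.

\begin{proof}[Proof of Theorem \ref{thm:level}]
Write $L=C_0q^{td^2-d}$ and $\Delta=\Delta_d(f)$. We may assume that $t\ge2$ and $\Delta>0$. Let $h$ be a restriction of $f$ of order $d-c$, where $0\le c\le d$. Orders add when restrictions are composed, so $\Delta_c(h)\le\Delta$. As $h$ is Boolean, \eqref{eq:strong} gives
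\[
\|h^{=c}\|_2^{4t}=\langle h^{=c},h\rangle^{2t}\le\|h^{=c}\|_{2t}^{2t}\,\E[h]^{2t-1}\le(L\Delta)^{t-1}\|h^{=c}\|_2^2\,\E[h]^{2t-1},
\]
and hence
\begin{equation}\label{eq:boot}
\|h^{=c}\|_2^2\le(L\Delta)^{(t-1)/(2t-1)}\,\E[h].
\end{equation}
Choose $h$ to attain the maximum in the definition of $\Delta$. Since $\E[h]\le\epsilon$, we find that $L\Delta\le(L\epsilon)^{(2t-1)/t}$. Substituting this into \eqref{eq:boot} with $h=f$ proves the theorem.
\end{proof}

\subsection{Small-set expansion}

\begin{proof}[Proof of Theorem \ref{thm:sse}]
A uniformly random map of rank one has the form $v\mapsto\eta(v)w$, with $\eta\in V^*\setminus\{0\}$ and $w\in W\setminus\{0\}$ independent and uniform. So $u_X$ is an eigenfunction of the random walk on the shortcode graph, with eigenvalue
\[
\E[\psi(\eta(Xw))]\le\Pr[Xw=0]\le q^{-\rank X}.
\]
Let $f=1_{\mathcal F}$ and $\epsilon=cq^{-2r^2+r}$. By Theorem \ref{thm:level} with $t=2$, the probability in question is at most
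\[
\sum_{d\ge0}q^{-d}\frac{\|f^{=d}\|_2^2}{\E[f]}\le\epsilon+\sum_{d=1}^rq^{-d}\big(Cq^{2d^2-d}\epsilon\big)^{1/2}+q^{-r-1}.
\]
The $d$-th summand on the right equals $\sqrt{Cc}\,q^{-r}q^{-(r-d)(2r+2d-3)/2}$, which is at most $\sqrt{Cc}\,q^{-r}2^{-(r-d)/2}$. The total is therefore at most $(c+4\sqrt{Cc}+\frac12)q^{-r}$, and this is less than $q^{-r}$ if $c$ is small enough.
\end{proof}

\appendix

\section{Facts about subspaces and matrices}

\begin{lem}\label{lem:count}
Let $0\le k\le n$.
\begin{enumerate}
\item We have $\frac14\le\pi_n\le1$, $\gamma_n=\pi_nq^{n^2}$, and $q^{k(n-k)}\le\qb nk\le4q^{k(n-k)}$.
\item (The $q$-binomial theorem.) We have $\sum_jq^{\binom j2}\qb njz^j=\prod_{i=0}^{n-1}(1+q^iz)$. In particular, $\sum_j\mu_j\qb nj=1_{\{n=0\}}$, which is M\"obius inversion for the lattice of subspaces.
\item If $0\le d<k$, then $\sum_{j=0}^d\mu_j\qb kj=(-1)^dq^{\binom{d+1}2}\qb{k-1}d$.
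\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from $\prod_{i\ge1}(1-2^{-i})>\frac14$ and $\qb nk=q^{k(n-k)}\pi_n/(\pi_k\pi_{n-k})$. Part (2) is classical. Part (3) follows by induction on $d$, using $\qb kd=\qb{k-1}{d-1}+q^d\qb{k-1}d$.
\end{proof}

\begin{lem}\label{lem:normal}
Let $\alpha\in\F^{a\times n}$ and $\beta\in\F^{b\times n}$ have full row rank, and let $c=\rank(\alpha\beta^\top)$. Split $\{1,\dots,a+b-c\}$ into consecutive intervals $I,J,I'$ of lengths $a-c$, $b-c$ and $c$. After row operations depending only on $\alpha\beta^\top$, the rows $(\alpha^i)_{i\in I\cup I'}$ of $\alpha$ and $(\beta^j)_{j\in J\cup I'}$ of $\beta$ satisfy $\alpha^i\cdot\beta^j=1_{\{i=j\}}$. There is then an $M\in\GL_n$ such that $\alpha^iM^{-\top}=e_i$ and $\beta^jM=e_j$ for all these $i$ and $j$, where $e_1,\dots,e_n$ is the standard basis.
\end{lem}
\begin{proof}
The first assertion is the reduction of $\alpha\beta^\top$ to rank normal form. For the second, let $P$ be the row space of $\alpha$. For each $j\in I$, choose a vector $\beta^j$ with $\alpha^i\cdot\beta^j=1_{\{i=j\}}$ for all $i\in I\cup I'$. The vectors $(\beta^j)_{j\in I\cup I'}$ form a basis of a complement of $P^\perp$, while $(\beta^j)_{j\in J}$ are independent vectors in $P^\perp$. Extend the latter to a basis of $P^\perp$, using the indices $j>a+b-c$. Now let $M^{-1}$ be the matrix with rows $\beta^1,\dots,\beta^n$.
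\end{proof}

\end{document}
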